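# Discontinuity and Bistability of Synchronization in Excitatory Neurons with Strongly Heterogeneous Phase Responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Excitatory neurons with heterogeneous phase response curves were reported to synchronize through a jump of the order parameter. We prove this for every distribution of curve shapes in the range $0\le a<1/2$ that meets a mild edge condition. We obtain the exact threshold of the desynchronized state and show that the bifurcation there is always subcritical. For uniform distributions of any width inside this range, we also solve the linear stability problem of the partially synchronized states above that threshold. The border found earlier turns out to be one edge of a band of bistability.

---

Weakly interacting rhythmic units can fall into step, and their phase response curves (PRCs) decide whether they do [1]. Excitatory neurons synchronize more readily when the PRC has a negative lobe [2], and in the cortex its shape changes from cell to cell [3]. Tsubo, Teramae and Fukai [4] fitted the measured curves by $Z(\theta)=\cos\pi a-\cos(\theta-\pi a)$ and derived a self-consistent equation for a network with distributed $a$. Solving it for uniform distributions and for recorded samples, they found a jump of the order parameter. They did not prove that the jump is general, nor did they examine collective stability.

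Later work supplied the Ott–Antonsen reduction [5], characteristic equations for coherent states [6], and self-consistent equations for general distributions of phase lags [7,8]. In the last setting, the stability test proposed for coherent states is empirical [7]. Stability theorems for partial locking are available for the Kuramoto model without lags [9]. Subcritical transitions and bistability were found for particular distributions of shear [10]. The closest study of heterogeneous PRCs [11] obtains stability boundaries of incoherence for a different family of curves, which its authors note does not map onto that of Ref. [4]. Uniformly distributed frequencies also produce a jump, but through a vertical branch [12].

In this paper we prove that the transition of Ref. [4] is discontinuous without specifying the distribution. The cause is that one parameter controls both the frequency shift and the phase lag of a neuron, in opposite senses. We then prove bistability for the uniform distributions of Ref. [4], with no assumption of weak heterogeneity.

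We start from the averaged model of Ref. [4]. The neurons fire at frequency $\omega$ and interact through exponential synapses with time constant $\tau$. Put $T=\tau\omega$ and $A=\pi a$. In rescaled time,

$$\dot\psi_j=\mathrm{Re}\big[e^{iA_j}(1-He^{-i\psi_j})\big],\qquad (1+iT)H=\frac1N\sum_k e^{i\psi_k}. \tag{1}$$

We take $N\to\infty$, write $u=e^{iA}$ and $p=\cos A$, and denote the average over $A$ by $\langle\cdot\rangle$. Let $\zeta$ be the mean of $e^{i(\psi-A)}$ over the neurons of shape $A$. Phase densities that are Poisson kernels remain so under any field $H(t)$, and they obey [5]

$$\dot\zeta=ip\zeta-\tfrac i2(H+\bar H\zeta^2),\qquad (1+iT)H=\langle u\zeta\rangle. \tag{2}$$

The order parameter is $R=|\langle u\zeta\rangle|$. We call a state *stable* if it has no exponentially growing mode. Such a mode is the response of a stationary density to its own field, so Eq. (2) captures all of them.

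The desynchronized, or incoherent, state is $\zeta=0$. A coherent state has $H=he^{i\Omega t}$ with $0<h\le R\le1$. In the rotating frame, $\zeta+1/\zeta=2W$ with $W=(p-\Omega)/h$. Neurons with $W=\cos\phi$, $0\le\phi\le\pi$, are locked and have $\zeta=e^{-i\phi}$. The others drift and have real $\zeta$ with $|\zeta|<1$. The self-consistent equation of Ref. [4] is

$$\Phi(h,\Omega)\equiv\langle u\zeta\rangle/h=1+iT. \tag{3}$$

Since $|\Phi|\ge1$ and $|\zeta|\le1/|W|$, the frequency $\Omega$ is bounded.

To linearize, put $s=h(W-\zeta)$ and perturb the field by $\alpha e^{\lambda t}+\bar\beta e^{\bar\lambda t}$ with $\mathrm{Re}\,\lambda>0$. The $e^{\lambda t}$ component of the response is $(\alpha+\beta\zeta^2)/[2(s+i\lambda)]$. Define $M_n(\lambda)=\langle u\zeta^n/(s+i\lambda)\rangle$ and $M_n^*(\lambda)=\overline{M_n(\bar\lambda)}$. Using Eq. (3) and $2s\zeta=h(1-\zeta^2)$, self-consistency gives

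$$(2i\lambda M_1-hM_2)\alpha=hM_2\beta,\qquad(-2i\lambda M_1^*-hM_2^*)\beta=hM_2^*\alpha .$$

The growing modes are therefore the zeros of

$$E(\lambda)=2\lambda M_1M_1^*+ih(M_2M_1^*-M_1M_2^*). \tag{4}$$

The derivatives of $\Phi$ are $\Phi_\Omega=M_1(0)/h$ and $\Phi_h=M_2(0)/h$. With $J=\mathrm{Im}(\Phi_h\bar\Phi_\Omega)$, along a branch of solutions we have

$$E(0)=-2h^3J,\qquad \mathrm{Re}\,\Phi_\Omega\,\frac{dT}{dh}=J. \tag{5}$$

We now specify the distributions. The support has end points $0\le A_{\min}<A_{\max}<\pi/2$. With $p_-=\cos A_{\max}$ and $p_+=\cos A_{\min}$, we assume the edge condition

$$\big\langle p_-/(p-p_-)\big\rangle>1, \tag{6}$$

where $+\infty$ is allowed. It holds for every distribution with $a_{\max}\le1/3$. It also holds for every finite set of shapes, and for every density bounded below near $a_{\max}$. Under Eq. (6) there is a unique $\nu_0\in(0,p_-)$, and hence a number $T_c$, with

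$$\Big\langle\frac{\nu_0}{p-\nu_0}\Big\rangle=1,\qquad T_c=\frac12\Big\langle\frac{\sin A}{p-\nu_0}\Big\rangle. \tag{7}$$

**Result 1.** *For every such distribution there are $R_0>0$ and $T_0<T_c<T_*\le T_s\le\tan A_{\max}$ with the following properties.*

*(i) Incoherence is stable for $T\ge T_c$ and unstable for $T_0<T<T_c$.*

*(ii) A branch of coherent states in which all neurons drift leaves incoherence at $T_c$. Along it $T$ increases strictly to $T_*$, and its states with $T<T_*$ are unstable.*

*(iii) No other coherent state has $T>T_0$ and $R<R_0$. Coherent states exist at $T_s$ but not above it, so $R$ jumps there.*

*(iv) For each $T\in(T_0,T_c)$, Eq. (2) has a solution that tends to incoherence as $t\to-\infty$ and along which $R$ rises monotonically to $R_0$.*

Since $R_0$ does not depend on $T$, (iv) shows that the onset is discontinuous in the dynamics as well.

The proof rests on one inequality. Suppose that $G(p)$ has $\mathrm{Im}\,G\le0$, and that $\mathrm{Re}\,G$ changes sign at most once on $[p_-,p_+]$, from negative to positive. Let $A_*$ be the angle at the sign change, or the appropriate end point if there is none. Since $A$ decreases with $p$,

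$$-\mathrm{Im}(e^{-iA_*}uG)=\sin(A_*-A)\,\mathrm{Re}\,G-\cos(A_*-A)\,\mathrm{Im}\,G\ge0. \tag{8}$$

Taking $G=\zeta$ shows that every coherent state has $T\le\tan A_{\max}$.

To prove (i), we follow Ref. [13]. A mode $e^{i\nu t}$ of incoherence grows if $\mathrm{Im}\,\nu<0$ and $F(\nu)\equiv\langle u/[2(p-\nu)]\rangle=1+iT$. Equation (7) says that $F(\nu_0)=1+iT_c$. Subtracting gives

$$(T_c-T)\cos A_*=\Big\langle\frac{-\mathrm{Im}(e^{-iA_*}uG)}{2(p-\nu_0)}\Big\rangle \tag{9}$$

with $G=(\nu-\nu_0)/(p-\nu)$. For $p>\nu_0$ this $G$ meets the conditions of Eq. (8), with $\mathrm{Im}\,G<0$. Hence growth requires $T<T_c$. Conversely $\mathrm{Re}\,F'(\nu_0)>0$, so the root at $\nu_0$ enters the lower half plane as $T$ falls below $T_c$.

To prove (ii), consider $\Omega\le p_--h$, where $\zeta/h=[p-\Omega+\sqrt{(p-\Omega)^2-h^2}]^{-1}$. Here $\mathrm{Re}\,\Phi$ increases with $\Omega$, starting from zero. Its value at $\Omega=p_--h$ decreases with $h$, from $\frac12\langle p/(p-p_-)\rangle>1$ to zero. Thus $\mathrm{Re}\,\Phi=1$ has exactly one solution $\Omega(h)$ for each $h$ up to some $h_*$, and $\Omega(0)=\nu_0$. Symmetrizing over two independent neurons gives

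$$J=\frac1{2h^2}\Big\langle\!\Big\langle\sin(A-A')\,(\zeta-\zeta')\,\frac{\zeta\zeta'}{ss'}\Big\rangle\!\Big\rangle>0, \tag{10}$$

because $\zeta$ increases with $A$. By Eq. (5), $T$ increases along the branch and $E(0)<0$. On the real axis $E$ is real, and $E\sim2R^2/\lambda$ at infinity. It therefore has a positive zero.

To prove (iii), take a sequence of states with $h\to0$, $\liminf T\ge T_c$ and $\Omega\to\nu$. If $\nu<p_-$, they eventually lie on the branch just found. Otherwise $\eta\equiv(\nu_0-\Omega)/h\to-\infty$. Subtracting $F(\nu_0)$ from Eq. (3) gives Eq. (9) with

$$G=2(W-\eta)\zeta-1=\zeta(\zeta-2\eta).$$

Here $\mathrm{Im}\,G\le0$. The real part is negative for $W\le0$, increasing on $[0,1]$ and positive for $W\ge1$, so Eq. (8) applies. For $p\neq\nu$, $G$ tends to $(\nu-\nu_0)/(p-\nu)\ne0$. The distribution is not a single point, so Fatou's lemma gives $\liminf(T_c-T)>0$, a contradiction. It also follows that the states with $T\ge T_*$ form a compact set in $h>0$. Thus $T$ attains its maximum $T_s$.

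For (iv), a finite-dimensional center manifold is generally unavailable, because of the neutral continuous spectrum. We construct the orbit as a series, in the spirit of the confluent Borel–Laplace method [14]. Write $\zeta=Hv$, $I=|H|^2$ and $\dot H=i\nu H$. Then

$$\dot I=-2I\,\mathrm{Im}\,\nu,\qquad \dot v=i\big[(p-\nu)v-\tfrac12(1+Iv^2)\big],$$

where $\nu=\langle u[pv-\frac12(1+Iv^2)]\rangle/(1+iT)$ keeps $\langle uv\rangle=1+iT$. The velocity $\dot v$ vanishes at $v_0(I)=[p-\nu+\sqrt{(p-\nu)^2-I}]^{-1}$, with $\nu$ the root near $\nu_0$ of

$$\langle uv_0\rangle=F(\nu)+\tfrac I8\langle u(p-\nu)^{-3}\rangle+\dots=1+iT .$$

Symmetrizing as in Eq. (10) gives $\mathrm{Im}[\langle u(p-\nu_0)^{-3}\rangle/F'(\nu_0)]>0$. This root therefore satisfies $-2\,\mathrm{Im}\,\nu=(I+\mu)\,b(I,T)$. Here $b>0$ is analytic, and $\mu(T)\downarrow0$ as $T\uparrow T_c$.

Put $v=v_0(I)+I(I+\mu)f$, where $f$ lies in the space $X$ of bounded functions with $\langle uf\rangle=0$. Then $\dot I=I(I+\mu)[b_0+O(I)]$ with $b_0=b(0,T)$. In a new time $t'$ for which $dI/dt'=I(I+\mu)$,

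$$\Big(\frac d{dt'}+\mu-\frac{\mathcal L}{b_0}\Big)f=-v_0'(0)+I\,\mathcal G(I,f). \tag{11}$$

Here $\mathcal G$ is a power series in $I$ whose coefficients are polynomial in $f$ and $\bar f$. For bounded $f$ and small $I$, it converges uniformly in $T$. The operator is $\mathcal Lf=i(p-\nu)f-c\,v_0(0)$, with $\nu$ taken at $I=0$ and the constant $c$ chosen to keep $\mathcal Lf$ in $X$.

At $T=T_c$ and $\lambda\ge0$, the operator $\lambda-\mathcal L$ is invertible provided $\langle uv_0(0)/[\lambda-i(p-\nu_0)]\rangle\ne0$. This holds because every term has positive imaginary part. Since $\mathcal L$ is bounded, the inverse is bounded uniformly in $\lambda\ge0$, and it remains so for $T$ near $T_c$.

Now take $I=\mu\sum_{n\ge1}e^{n\mu t'}$, and let $I(t_0')=I_0$. Seek $f=\sum_{n\ge0}f_ne^{n\mu t'}$ for $t'\le t_0'$, with norm $\sum\|f_n\|e^{n\mu t_0'}$. This norm is submultiplicative, and $I$ has norm $I_0$. The left side of Eq. (11) acts on $f_n$ as $(n+1)\mu-\mathcal L/b_0$, so its inverse is bounded uniformly in $\mu$. Equation (11) is thus a contraction on a fixed ball, for a small $I_0$ independent of $\mu$. Along the solution $|\zeta|<1$, the two times are comparable, and $I$ rises from $0$ to $I_0$. This proves Result 1.

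We next apply the theory to the uniform distributions of Ref. [4]. For these, Eq. (6) always holds, and

$$T_c=\frac{1}{2(A_{\max}-A_{\min})}\log\frac{p_+-\nu_0}{p_--\nu_0}.$$

**Result 2.** *Let $a$ be uniform on any interval with $0<a_{\min}<a_{\max}<1/2$. The coherent states with $T\ge T_c$ lie on $C^1$ curves parametrized by $h$. A partially synchronized state among them is stable if and only if $dT/dh\le0$. Otherwise it has exactly one growing eigenvalue, which is real. With $T_0<T_c$ close enough to $T_c$, a stable partially synchronized state exists for every $T\in(T_0,T_s]$. The network is therefore bistable throughout $[T_c,T_s]$.*

The proof has five steps. Put $W_\pm=(p_\pm-\Omega)/h$ and $\delta=1-W_-$. Let $\zeta_+$ be the value of $\zeta$ at $W_+$, and put $S=1-\zeta_+$. Up to a positive factor, $\langle uf\rangle$ is now $\int_{W_-}^{W_+}(\cot A+i)f\,dW$. Since $h\le1$, two neurons with $A'\le A$ satisfy

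$$1-\cos(A-A')\le p'-p\le W'-W. \tag{12}$$

The first step shows that every coherent state with $T\ge T_c$ obeys

$$W_+>1,\qquad \delta<\min(1/4,\,S/3). \tag{13}$$

The number $T_c$ is a weighted mean of $\tan A$, so $\arg\Phi>A_{\min}$. If $W_+\le1$, Eq. (12) would give $A-\phi\le A_{\min}$ for each locked neuron. All arguments of $u\zeta$ would then lie in $[A_{\min}-\pi,A_{\min}]$, which is impossible.

Suppose next that $\delta\ge\min(1/4,S/3)$. Put $\ell=-\mathrm{Im}\,\zeta$ and $\Delta=[2(W-\eta)]^{-1}-\mathrm{Re}\,\zeta$, with $\eta=(\nu_0-\Omega)/h<W_-$ as before. For $W\ge1$, $\Delta=\zeta(2\eta-\zeta)/[2(W-\eta)]$. The two parts of $\Phi-F(\nu_0)=i(T-T_c)$ give

$$\int(\Delta\cot A-\ell)\,dW=0,\qquad\int(\Delta+\ell\cot A)\,dW\le0. \tag{14}$$

Let $\delta_1=\min(\delta,1/4)$, $c_1=1-\delta_1$ and $\eta_1=\frac12-\frac23\delta_1$. Let $\Delta_1$ be $\Delta$ with $\eta$ replaced by $\eta_1$. If $\eta\ge\eta_1$, then $\Delta>0$ for $W\le c_1$ and $\Delta\ge\Delta_1$ beyond. Over upper limits exceeding $1$, the integral of $\Delta_1$ from $c_1$ is smallest when it ends at $\zeta=2\eta_1$. Hence

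$$\int\Delta\,dW\ge-\tfrac12\log\big(1-\tfrac23\delta_1\big)+\tfrac12c_1^2-\tfrac14-\eta_1^2\ge\tfrac16\delta_1^2,$$

contrary to Eq. (14). Thus $\eta<\eta_1$, and $\Delta<\Delta_1$ for $W\ge c_1$.

On $[W_-,1]$, $\Delta$ changes sign at most once and ends negative. Let $W_0$ be the smaller of $c_1$ and the first point where $\Delta\le0$. Let $A_0$ be its angle, and put $k=\cot A-\cot A_0$. Equation (14) gives

$$\int k\Delta\,dW\ge\int\ell\,(1+\cot A\cot A_0)\,dW\ge\frac{\sqrt7}{3}\,\frac{\delta_1^{3/2}}{\sin^2A_0}, \tag{15}$$

where we kept only the interval $[c_1,1]$.

The range $W\le1$ contributes nothing positive to the left side. Indeed $k\Delta\le0$ there, except possibly on $[c_1,1]$ when $W_0=c_1$. On that interval $\Delta_1$ is convex and decreasing, with $\Delta_1(c_1)\le\frac95\delta_1$ and $\Delta_1(1)\le-\delta_1$. Its chord gives $\int(W-c_1)\Delta_1\,dW<0$. Since $k/(W-c_1)$ is positive and increasing, $\int k\Delta_1\,dW<0$ too.

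For the range $W\ge1$, let $Q$ be the supremum of $(W-W_0)\max(\Delta,0)$. We have

$$\sin^2\!A_0\int_{W_0}^{W_+}\!\frac{k\,dW}{W-W_0}=\sin A_0\int_{A_{\min}}^{A_0}\frac{\cos\frac{A_0-A}2}{\sin\frac{A_0+A}2}\,dA\le A_0(1+\cos A_0)<1.7 .$$

So Eq. (15) requires $Q>0.517\,\delta_1^{3/2}$.

If $\delta_1=1/4$, then $Q\le\eta_1^2/2=\frac49\delta_1^{3/2}$, which is too small. Otherwise $W_0=W_-$, and $t=1-\zeta\le S\le3\delta$. Then

$$(W-W_-)\Delta_1=\frac{t^2+2\delta(1-t)}{t^2+(1-t)(1+\frac43\delta)}\cdot\frac{(1-t)(t-\frac43\delta)}2\le\frac{10}{31}\,\delta\,t(1-t)(2+t).$$

Here we used $t^2\le3\delta t$, $t-\frac43\delta\le\frac59t$, and the lower bound $31/36$ for the denominator. Now $\sqrt t\le\sqrt{3\delta}$ and $\sqrt t\,(1-t)(2+t)<0.911$. So $Q<0.51\,\delta^{3/2}$, again too small. This proves Eq. (13).

In the next three steps we take a state with $\delta>0$ that obeys Eq. (13). Its locked neurons have $\phi\le\phi_0<\arccos\frac34<\pi/4$. Let $B$ be the angle at $W=1$. By Eq. (12), $A-\phi\le B$ for locked neurons and $\cos(B-A)\ge2-W$ for drifting ones.

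The second step factorizes $E$. Put $\lambda=\frac{ih}2(w^{-1}-w)$. The upper half disc, together with its open arc, covers $\mathrm{Re}\,\lambda>0$. Define

$$C(w)=\Big\langle\frac{u\zeta^2}{w-\zeta}\Big\rangle,$$

which is analytic for $\mathrm{Im}\,w>0$. We have $s+i\lambda=h(w-\zeta)(1+w\zeta)/(2w\zeta)$. With $\gamma=2w/[h(1+w^2)]$, partial fractions give

$$M_1=\gamma\,[C(w)-C(-1/w)],\qquad M_2=\gamma\,[wC(w)+C(-1/w)/w].$$

The cross terms in Eq. (4) cancel, leaving

$$E=-2i\gamma\,C(w)\overline{C(-\bar w)}\,[1-r(w)],\qquad r=\frac{C(-1/w)\,\overline{C(1/\bar w)}}{C(w)\,\overline{C(-\bar w)}}. \tag{16}$$

On the arc, $|r|=1$. We shall show that $|r|<1$ on the open diameter, where $|r|$ is even.

For $0<w<1$ put $y=(w+w^{-1})/2$ and $K_n(y)=\langle u\zeta^n/(W-y+i0)\rangle$. Then

$$2C(w^{\pm1})=w^{\mp1}K_1(y)-K_2(y), \tag{17}$$

and likewise with $(w,y)$ replaced by $(-w,-y)$. We claim that $|K_2|<|K_1|$ at every real point outside $[W_-,W_+]$. There the kernel has one sign. It suffices that $\mathrm{Re}[u\zeta\,\overline{u'\zeta'}\,(1-\zeta\bar\zeta')]\ge0$ for all pairs of neurons, with strict inequality for drifting pairs. Put $\alpha=A-A'\ge0$.

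For two drifting neurons the claim is evident. For two locked neurons the quantity is $\cos(\alpha-\varphi)-\cos(\alpha-2\varphi)$, with $\varphi=\phi-\phi'$. It is nonnegative if $\alpha\le\frac32\varphi$. This holds because $\sin^2A\ge1-p\ge h(1-\cos\phi)$ gives $dA/d\phi=h\sin\phi/\sin A\le\sqrt2$.

For a mixed pair we need $\zeta'\cos(\alpha-2\phi)\le\cos(\alpha-\phi)$. This is clear if $\alpha\le\phi$. If $\zeta'\le1/2$, it follows from $\cos(\alpha-2\phi)=2\cos\phi\cos(\alpha-\phi)-\cos\alpha$. In the remaining case, $\cos(\alpha-\phi)\ge\cos(B-A')\ge2-W'\ge\zeta'$. The claim is proved.

Applying the claim at $-y$ gives $|C(-1/w)|<w|C(-w)|$. It remains to prove $w|C(1/w)|<|C(w)|$. By Eq. (17), this means $|K_1|<|2yK_1-K_2|$ at $y$. Equivalently,

$$\zeta_0K_1(y)\ne K_2(y)\quad\text{whenever }|\zeta_0-2y|\le1. \tag{18}$$

For $y>W_+$ this follows from the claim.

The third step proves Eq. (18) for $1<y<W_+$, where the perturbation resonates with drifting neurons. Let $A_y$ be the angle at $W=y$, and put $V=e^{i(A-A_y)}\sin A_y/\sin A$. For $W>y$, $\mathrm{Re}\,V\ge1$ and $\mathrm{Im}\,V\le0$. For $W<y$, $|V|\le1$ and $0\le\arg V<\pi/2$.

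Write $\zeta_0=x-i\kappa$ and $d^2=2(y-1)=(1-w)^2/w$. Choose $\zeta_1=\zeta_+$ if $\kappa\ge0$, and $\zeta_1=w$ if $\kappa<0$. Define

$$P=(\zeta_0-\zeta)(\bar\zeta_0-\zeta_1),\qquad L=x-\zeta_1,\qquad P_0=L(x-w)+\kappa^2 .$$

On the disc of Eq. (18), $L\ge x-w\ge(1-w)/w+\kappa^2/2$. Hence $wP_0\ge\kappa^2+d^2$. With $Y=-\mathrm{Im}(V\zeta P)$, it is enough to show that

$$\Lambda\equiv-\mathrm{Im}\!\int\!\frac{V\zeta P\,dW}{W-y+i0}=\pi wP_0+\mathrm{PV}\!\!\int\!\frac{Y\,dW}{W-y}>0. \tag{19}$$

For drifting neurons $\mathrm{Re}\,P>0$ and $\mathrm{Im}\,P=-\kappa(\zeta-\zeta_1)$. So $Y/(W-y)\ge\kappa\zeta(\zeta-\zeta_1)/(W-y)$, except when $\kappa<0$ and $W<y$. In that case $Y/(W-y)\ge0$.

For locked neurons write $\zeta=c-i\sigma$. Then

$$\mathrm{Re}\,P=L(x-c)+\kappa(\kappa-\sigma),\qquad \mathrm{Im}\,P=\kappa(x-c)+L(\sigma-\kappa),$$

$$Y_0\equiv-\mathrm{Im}(\zeta P)=\sigma P_0-L\sigma(2c-w)+\kappa(\cos2\phi-c\zeta_1).$$

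We claim that

$$Y\le\sigma P_0+\begin{cases}cS\max(\kappa-\sigma,0),&\kappa\ge0,\\ 3|\kappa|(1-c),&\kappa<0.\end{cases} \tag{20}$$

The quantity $Y_0$ obeys these bounds. For $\kappa\ge0$, use $\cos2\phi-c\zeta_+\le(2c-1)S$ and $L(2c-w)\ge(2c-1)S$. For $\kappa<0$, use $cw-\cos2\phi\le3(1-c)$.

The bounds pass to $Y$ whenever $\mathrm{Re}(\zeta P)=c\,\mathrm{Re}\,P+\sigma\,\mathrm{Im}\,P\ge0$, since then $Y\le\max(Y_0,0)$. This covers $\kappa<0$, where $\mathrm{Re}\,P\ge|\kappa|\sigma$ and $\mathrm{Im}\,P\ge-|\kappa|(1-c)$. It also covers $\kappa\ge0$ with $\mathrm{Im}\,P<0$. There $\kappa>\sigma$, $\mathrm{Re}\,P\ge\sigma(\kappa-\sigma)$ and $-\mathrm{Im}\,P\le c(\kappa-\sigma)$.

In the remaining case $\kappa\ge0$ and $\mathrm{Im}\,P\ge0$. Write $Y=|V|(\sin\chi\,\mathrm{Re}\,P-\cos\chi\,\mathrm{Im}\,P)$, with $\chi=\phi-\arg V\in(-\pi/2,\phi]$. If $\chi\ge0$, again $Y\le\max(Y_0,0)$. If $\chi<0$, then $|\chi|\le B-A_y$, so $|\sin\chi|\le d$ by Eq. (12). As $\mathrm{Re}\,P\ge-\kappa\sigma$, we get $Y\le d\kappa\sigma\le\sigma P_0$. This proves Eq. (20).

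Since $2w(y-c)=(w-c)^2+\sigma^2\ge\sigma^2$, the term $\sigma P_0$ lowers $\Lambda$ by at most $2\phi_0wP_0$. What remains of the resonant term is

$$(\pi-2\phi_0)\,wP_0>1.69\,(\kappa^2+d^2).$$

For $\kappa<0$, this exceeds $2|\kappa|(1-w)$. The drifting neurons add at least

$$|\kappa|\int_{\zeta_+}^w\frac{w(1-\zeta^2)}{1-w\zeta}\,d\zeta\ge|\kappa|\,w(w-\zeta_+)\ge|\kappa|\,[S-2(1-w)].$$

The rest of Eq. (20) subtracts at most $3|\kappa|\delta$. Hence $\Lambda>|\kappa|(S-3\delta)>0$.

For $\kappa\ge0$, we use $2(y-c)\ge d^2+\sigma^2$ and Jensen's inequality. The rest of Eq. (20) subtracts at most

$$S\int_0^\kappa\frac{2\sigma(\kappa-\sigma)}{d^2+\sigma^2}\,d\sigma=S\int_0^\kappa\log\Big(1+\frac{\sigma^2}{d^2}\Big)d\sigma\le\kappa S\log\Big(1+\frac{\kappa^2}{3d^2}\Big).$$

For the drifting neurons put $\rho=\zeta^{-1/2}-\zeta^{1/2}$, so that $\rho^2=2(W-1)$. Let $\mathbb E$ be the mean under the probability $(2\zeta-\zeta_+)\,d\zeta/S$ on $[\zeta_+,1]$. Integration by parts gives

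$$\mathrm{PV}\!\int_1^{W_+}\frac{\zeta(\zeta-\zeta_+)}{W-y}\,dW=S\,\mathbb E\log\frac{|\rho^2-d^2|}{d^2}.$$

The density of $\rho$ is nonincreasing. The function $\log|1-d^2/\rho^2|$ has zero integral over $(0,\infty)$ and changes sign once, from positive to negative. Therefore

$$\mathbb E\log|\rho^2-d^2|\ge\mathbb E\log\rho^2=2\log S-2-\tfrac12S\ge2\log S-\tfrac52 .$$

Collecting terms and using $\log z\le z/e$,

$$\Lambda>1.69(\kappa^2+d^2)-\kappa S\log\frac{e^{5/2}(d^2+\kappa^2/3)}{S^2}\ge1.69(\kappa^2+d^2)-2e^{1/4}\kappa\sqrt{d^2+\kappa^2/3}.$$

Now $\kappa\sqrt{d^2+\kappa^2/3}\le\sqrt{3/8}\,(\kappa^2+d^2)$, which is equivalent to $(\kappa^2-3d^2)^2\ge0$. Since $2e^{1/4}\sqrt{3/8}<1.58$, we have $\Lambda>0$. This proves Eq. (18).

The fourth step counts the zeros of $E$. The function $C$ is continuous up to the real axis except at $\zeta_+$. Its boundary values avoid the ray $i[0,\infty)$, for the following reasons.

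- For $\zeta_+<w<1$, Eq. (19) with $\zeta_0=1/w$ gives $\mathrm{Im}(e^{-iA_y}C)<0$.
- For $w\ge1$, every term of $C$ has its argument in $(B-\pi,B]$.
- For $w<\zeta_+$, every term of $-C$ has its argument within $\pi/2$ of $B$.
- Near $\zeta_+$, $C$ is asymptotic to a positive multiple of $e^{iA_{\min}}\log(w-\zeta_+)$.
- At infinity $C\sim\langle u\zeta^2\rangle/w$, and $\mathrm{Re}\langle u\zeta^2\rangle>0$.

By the argument principle, $C$ avoids that ray in the whole upper half plane. Thus $C\neq0$, and $\arg C$ has a continuous branch in $(-3\pi/2,\pi/2)$.

It follows that $r$ is analytic in the half disc and continuous on its closure, with $r(0)=r(\pm\zeta_+)=0$. The maximum principle gives $|r|<1$ inside. Every zero of $E$ therefore lies on the arc and corresponds to a real $\lambda$.

On the arc $r=e^{-2i\Theta}$, with $\Theta=\arg C(w)-\arg C(-\bar w)$. By Hopf's lemma, $\Theta$ decreases with nonzero derivative from $\Theta(1)<2\pi$ to $\Theta(i)=0$. The simple zero of $1-r$ at $w=i$ cancels the pole of $\gamma$. Hence $E$ has no zero with $\mathrm{Re}\,\lambda>0$ if $\Theta(1)\le\pi$, and exactly one otherwise. Finally $C(\pm1)=\frac h2[M_2(0)\pm M_1(0)]$, so

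$$\mathrm{Im}\big[C(1)\overline{C(-1)}\big]=-\tfrac12h^4J .$$

The state is therefore stable exactly when $J\le0$. The sign of such a Jacobian is part of the empirical test of Ref. [7]. Here it is necessary and sufficient.

The fifth step follows the branch. For a uniform density $\Phi$ is $C^1$. If $\delta\le0$, then $\mathrm{Re}\,\Phi_\Omega>0$ and $J>0$, as in Eq. (10). If $\delta>0$, then $\mathrm{Re}\,\Phi_\Omega$ is a positive multiple of

$$\int_{\zeta_+}^1\cot A\,d\zeta+\int_0^{\phi_0}(\cos\phi-\cot A\sin\phi)\,d\phi\ge(S-\delta)\cot B+\sin\phi_0>0 .$$

So the solutions with $T\ge T_c$ are locally graphs over $h$. By Eq. (5), $dT/dh$ has the sign of $J$.

Start at a state with $T=T_s$ and increase $h$. Since $h\le1$ and $\Omega$ is bounded, the curve must pass below $T_c$. We stop just after it does so, while the strict inequalities (13) still hold. Each value of $T$ between the final one and $T_s$ is then attained for a last time, with $dT/dh\le0$. That state has $J\le0$, so it contains locked neurons and is stable. This proves Result 2.

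These results have definite limits. They concern the averaged model with sinusoidal PRCs and $N\to\infty$, and we make no claim when $a_{\max}\ge1/2$ or Eq. (6) fails. Stability is meant in the linear sense. We have proved it for partially synchronized states only when the distribution is uniform. We have not shown that the stable state is unique, or that the orbit in (iv) converges to it.

Within these limits, the jump found in Ref. [4] needs neither a special distribution nor a flat one. The border drawn there, where coherent solutions cease to exist, is $T=T_s$. The desynchronized state does not lose stability at that border, but at the strictly smaller value $T_c$ of Eq. (7). For uniform heterogeneity both states are stable in between. The firing rate, the synaptic time constant and the PRCs then do not by themselves determine whether the network is synchronized.
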